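\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}

\title{Nearby Lagrangian fibers and thin Lagrangian cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L\subset T^{\ast}(\R^{n}\setminus\{0\})$ be a Lagrangian disk which equals a cotangent fiber near infinity. Ekholm and Smith proved that the induced map $S^{n}\to\R^{n}\setminus\{0\}$ is null-homotopic when $n>3$. We give a short proof of their theorem: we insert $L$ into a thin Lagrangian cylinder and sweep the cylinder out by holomorphic disks of least area. These disks never break, so neither gluing nor Floer theory is needed. The argument also covers $n=3$, where it shows that the Hopf invariant vanishes.
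\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}
Eliashberg and Polterovich \cite{EP} showed that a Lagrangian plane in $\R^{4}$ which is flat at infinity is unknotted. This note concerns a question of Eliashberg about the linking of such planes in higher dimensions, which was answered by Ekholm and Smith \cite{ES}.

Write $\pr\colon T^{\ast}\R^{n}\to\R^{n}$ for the projection. By a \emph{nearby fiber} at $x\in\R^{n}$ we mean a properly embedded Lagrangian submanifold $L\subset T^{\ast}\R^{n}$, diffeomorphic to $\R^{n}$, which equals $T^{\ast}_{x}\R^{n}$ outside a compact set. For any open set $U\supset\pr(L)$, the map $\pr|_{L}$ extends to a based map
\[
f_{L}\colon S^{n}=L\cup\{\infty\}\longrightarrow U,\qquad f_{L}(\infty)=x.
\]

\begin{Theorem}[{\cite[Theorem 1.1]{ES}}]\label{Thm:main}
If $n>3$ and $L$ is a nearby fiber disjoint from $T^{\ast}_{0}\R^{n}$, then $f_{L}\colon S^{n}\to\R^{n}\setminus\{0\}$ is null-homotopic.
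\end{Theorem}

Our proof goes as follows. After shrinking the cotangent fibers, we can graft the non-flat part of $L$ into a Lagrangian cylinder $\gamma\times i\R^{n-1}\subset\C\times\C^{n-1}$, where the curve $\gamma$ bounds a long thin domain of very small area $A$. Holomorphic disks of area $A$ on the resulting Lagrangian $K$ cannot bubble, and are too small to reach $T^{\ast}_{0}\R^{n}$. Far from the graft they are the obvious flat disks, so their boundaries cover $K$ with degree one. Since $K\simeq S^{1}$, they lie in a space of maps with contractible components, so after perturbation they form a stably parallelizable manifold. The Pontryagin--Thom construction turns this family of disks into a stable null-homotopy of $f_{L}$.

Very little about $\R^{n}\setminus\{0\}$ is used, and what we actually prove is the following.

\begin{Theorem}\label{Thm:general}
Let $n\ge 3$, let $L$ be a nearby fiber at $x$, and let $U\subset\R^{n}$ be an open set containing $\pr(L)$ and a ray starting at $x$. Then the suspension $\Sigma^{m}f_{L}\colon S^{n+m}\to\Sigma^{m}U$ is null-homotopic for large $m$. If $n=3$, then $f_{L}\colon S^{3}\to U$ is itself null-homotopic.
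\end{Theorem}

\begin{Corollary}\label{Cor:main}
Let $L\subset T^{\ast}\R^{n}$ be a nearby fiber.
\begin{enumerate}
\item If $\pr(L)$ misses a round sphere $S^{k}\subset\R^{n}$ with $0<k<n-1$, then the induced map $S^{n}\to S^{n}\setminus S^{k}\simeq S^{n-k-1}$ is stably trivial.
\item If $n=3$ and $0\notin\pr(L)$, then $[f_{L}]=0$ in $\pi_{3}(S^{2})\cong\Z$.
\end{enumerate}
\end{Corollary}

Part (1) is \cite[Corollary 1.2]{ES}. In the situation of part (2), Ekholm and Smith show that $[f_{L}]$ is even and leave its vanishing open. Their further theorems, on immersed spheres and Whitney sphere links, are not treated here.

We know of two earlier proofs of Theorem \ref{Thm:main}. The original one closes $L$ up to an immersed sphere and studies a Floer equation for a Hamiltonian displacing that sphere. Solutions break at the double point, and a bounding manifold is assembled from three moduli spaces by means of the gluing analysis of \cite{ES1,ES2}. Asplund, Deshmukh and Pieloch \cite{ADP} prove a generalization to Weinstein sectors, for $n\ge 4$, using a wrapped Donaldson--Fukaya category with coefficients in a Thom spectrum. The proof below uses one moduli space, the standard complex structure, and the four classical facts listed in Section \ref{sec:background}.

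Several of its ideas are borrowed. Confining disks by fiber scaling and monotonicity, and passing from a framed moduli space to a null-homotopy, are both taken from \cite{ES}; framing moduli spaces through index bundles goes back at least to \cite{Abouzaid}. Lagrangian cylinders in $\R^{4}$ were filled by holomorphic disks by Eliashberg \cite{El}, and an auxiliary totally real cylinder is used to study Lagrangian planes in \cite{EP}; see also \cite{CDR} for nearby fibers over surfaces. The closest argument is that of Dimitroglou Rizell and Evans \cite{DRE}, who use Maslov index two disks of least area to show that one monotone Lagrangian is null-homologous in the complement of another. What we add is the thin cylinder $K$, for which the degree, the framing and the location of such a family of disks can all be read off directly.

\section{A Lagrangian cylinder from a nearby fiber}\label{Sec:cylinder}
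In this section we construct $K$ and relate it to $f_{L}$. From now on $n\ge3$, and $L$ and $U$ are as in Theorem \ref{Thm:general}.

\subsection{Conventions and scaling}
Identify $T^{\ast}\R^{n}$ with $\C^{n}$ by $z=q+ip$, so that $\pr(z)=q$ and $\omega=\sum dq_{j}\wedge dp_{j}$. After a Euclidean motion of the base, $x=0$ and the given ray is the non-negative $q_{1}$-axis. Choose $R$ with $\pr(L)\subset(-R,R)^{n}$, and let $I=[0,2R]\times\{0\}\subset U$ be the initial segment of the ray of length $2R$. Choose $\delta>0$ so that $U$ contains the closed $\delta$-neighborhood of the compact set $\pr(L)\cup I$, and then $\epsilon>0$ with $8R\epsilon<\pi\delta^{2}$. Put
\[
P=(-R,R)+i(-\epsilon,\epsilon)\subset\C,\qquad Q=P^{n}\subset\C^{n}.
\]
The scaling $q+ip\mapsto q+i\lambda p$, $\lambda>0$, takes Lagrangians to Lagrangians and changes neither $\pr(L)$ nor $f_{L}$. Taking $\lambda$ small, we may assume that $L$ equals $i\R^{n}$ outside a compact subset of $Q$.

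\subsection{Grafting}
Let $\Omega\subset\C$ be the smooth compact domain obtained by slightly rounding the corners of the rectangle $[0,2R]+i[-2\epsilon,2\epsilon]$. Its area $A$ satisfies
\begin{equation}\label{eq:area}
A<\pi\delta^{2},
\end{equation}
and its boundary $\gamma$ coincides with $i\R$ in a neighborhood of $\overline{P}$. Thus the Lagrangian cylinder $K_{0}=\gamma\times i\R^{n-1}$ coincides with $i\R^{n}$ in a neighborhood of $\overline{Q}$, and
\[
K=(K_{0}\setminus Q)\cup(L\cap Q)
\]
is a properly embedded Lagrangian submanifold. Note that
\begin{equation}\label{eq:proj}
\pr(K\setminus Q)\subset I,\qquad \pr(K)\subset\pr(L)\cup I.
\end{equation}

Let $D\subset\C$ be the closed unit disk and fix a Riemann map $\varphi\colon D\to\Omega$; it is a diffeomorphism since $\gamma$ is smooth. For $a\in\R^{n-1}$ define the \emph{flat disk}
\[
v_{a}\colon D\to\C\times\C^{n-1},\qquad v_{a}(\zeta)=(\varphi(\zeta),ia).
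\]
It projects into $I$. Put $r=\sqrt{n}\,\epsilon$. If $|a|\ge r$, then $v_{a}$ misses $\overline{Q}$ and has boundary on $K$.

\begin{Lemma}\label{Lem:K}
The manifold $K$ is orientable and homotopy equivalent to $S^{1}$. The group $\pi_{2}(\C^{n},K)\cong\Z$ is generated by the class $\beta$ of $v_{a}$, $|a|\ge r$, which has area $A$ and Maslov index $2$.
\end{Lemma}

\begin{proof}
The set $K_{0}\cap\overline{Q}$ is a cube, and $K\cap\overline{Q}=L\cap\overline{Q}$ is a deformation retract of $L$, so both are contractible. Collapsing them in $K_{0}$ and in $K$ gives the same space. Hence $K\simeq K_{0}\simeq S^{1}$, and $v_{a}|_{\pa D}$ generates $\pi_{1}(K)\cong\pi_{2}(\C^{n},K)$. The other claims follow because $K=K_{0}$ near this loop.
\end{proof}

Near $\pa Q$ the manifold $L$ is flat. Stretching the flat end of $L\cap Q$ out to infinity inside $i\R^{n}$ gives a diffeomorphism $K\cap Q=L\cap Q\to L$ which commutes with $\pr$. Sending $K\setminus Q$ to $\infty$, we extend it to a continuous map
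\[
c\colon K\longrightarrow S^{n}=L\cup\{\infty\}.
\]
Let $\kappa\colon U\to U/I$ be the quotient map, which is a homotopy equivalence. By \eqref{eq:proj},
\begin{equation}\label{eq:collapse}
\kappa\circ\pr|_{K}=\kappa\circ f_{L}\circ c.
\end{equation}

\section{Holomorphic disks on the cylinder}\label{Sec:disks}
In this section we build a stably parallelizable family of disks in $\pr^{-1}(U)$ with boundary on $K$.

\subsection{Analytic background}\label{sec:background}
Holomorphic always refers to the standard complex structure on $\C^{n}$. We use the following classical results.

\begin{enumerate}
\item[(A)] \emph{Index formula} \cite[Chapter 3, Appendices B and C]{MS}. The maps $(D,\pa D)\to(\C^{n},K)$ of Sobolev class $W^{1,4}$ and Maslov index $\mu$ form a smooth separable Banach manifold. On it, $\dbar$ is a smooth Fredholm map of index $n+\mu$ to $\EE=L^{4}(D,\C^{n})$, whose zeros are smooth maps.
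\item[(B)] \emph{Gromov compactness} \cite{Gromov,Frauenfelder}. A sequence of holomorphic disks with boundary on $K$, of fixed area and with images in a fixed compact set, has a subsequence converging to a stable map of that area. If the limit is a single disk, then the convergence is $C^{\infty}$ after reparameterization by automorphisms of $D$. (To obtain a compact target and Lagrangian, as in \cite{Frauenfelder}, identify opposite faces of a large cube in $\C^{n}$.)
\item[(C)] \emph{Lelong's inequality} \cite[\S15]{Chirka}. A holomorphic disk which passes through the center of an open ball of radius $\delta$, and whose boundary misses that ball, has area at least $\pi\delta^{2}$.
\item[(D)] \emph{Smale's theorems} \cite{Smale}. A smooth Fredholm map between separable Banach manifolds is proper on some closed neighborhood of each point, and its regular values are dense.
\end{enumerate}

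\subsection{The moduli space}
Fix distinct points $\zeta_{1},\zeta_{2},\zeta_{3}\in\pa D$ with $\varphi(\zeta_{l})\notin\overline{P}$. Then $H_{l}=\{\varphi(\zeta_{l})\}\times i\R^{n-1}$, $l=1,2,3$, are disjoint, properly embedded hypersurfaces of $K$. Let
\[
\XX=\left\{u\in W^{1,4}(D,\C^{n}) \ : \ u(\pa D)\subset K,\ \ [u]=\beta,\ \ u(\zeta_{l})\in H_{l}\text{ for }l=1,2,3\right\}.
\]
Evaluation at three distinct boundary points is a submersion to $K^{3}$. Hence, by (A), $\XX$ is a Banach manifold and $\dbar\colon\XX\to\EE$ is Fredholm of index $(n+2)-3=n-1$. Define a smooth map $b\colon\XX\to\R^{n-1}$ by
\[
u(\zeta_{1})=(\varphi(\zeta_{1}),\,i\,b(u)).
\]
For $|a|\ge r$ we have $v_{a}\in\XX$ and $b(v_{a})=a$.

\begin{Lemma}\label{Lem:location}
Let $u=(u_{1},\dots,u_{n})\in\XX$ be holomorphic.
\begin{enumerate}
\item We have $\pr(u(D))\subset U$.
\item Either $u$ is a flat disk, or $u_{j}(D)\subset\overline{P}$ for all $j\ge2$. In particular, $u$ is flat if $|b(u)|\ge r$.
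\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq:area} and (C), every point of $u(D)$ is within distance $\delta$ of $K$. Together with \eqref{eq:proj} and the choice of $\delta$, this gives (1).

For (2), let $j\ge 2$ and $W=\C\setminus(\overline{P}\cup i\R)$. Since $u_{j}(\pa D)$ misses $W$, the set $u_{j}(D)\cap W$ is open, by the open mapping theorem. It is also bounded and closed in $W$. Both components of $W$ are unbounded, so it is empty.

Suppose now that $u_{j}(D)\not\subset\overline{P}$ for some $j\ge2$. Then $u_{j}$ takes a non-empty open set into $i\R$, so it is constant, with value outside $\overline{P}$. Therefore $u(\pa D)\subset K\setminus Q\subset K_{0}$. The functions $u_{2},\dots,u_{n}$ then have imaginary boundary values and are constant. Since $u$ has area $A$, the map $u_{1}\colon\pa D\to\gamma$ has degree one, and by the argument principle $u_{1}$ is a Riemann map onto $\Omega$. It agrees with $\varphi$ at three boundary points, so $u_{1}=\varphi$.
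\end{proof}

\begin{Lemma}\label{Lem:compact}
The space $\MM=\{u\in\XX : \dbar u=0,\ |b(u)|\le 3r\}$ is compact.
\end{Lemma}

\begin{proof}
The disks in $\MM$ are uniformly bounded: their first coordinates by the maximum principle, as $z_{1}$ is bounded on $K$, and the others by Lemma \ref{Lem:location}. There are no non-constant holomorphic spheres in $\C^{n}$, and by Lemma \ref{Lem:K} every non-constant holomorphic disk on $K$ has area at least $A$. So a stable map of area $A$ is a single disk.

By (B), any sequence in $\MM$ thus has a subsequence $u^{\nu}$ such that $u^{\nu}\circ\psi_{\nu}\to u$ in $C^{\infty}$ for some $\psi_{\nu}\in\operatorname{Aut}(D)$. We may assume that $\psi_{\nu}^{-1}(\zeta_{l})\to\zeta_{l}'$ for each $l$. Then $u(\zeta'_{l})\in H_{l}$, so the three points $\zeta'_{l}$ are distinct. Hence $\psi_{\nu}$ converges in $\operatorname{Aut}(D)$, and $u^{\nu}$ converges in $\MM$.
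\end{proof}

\begin{Lemma}\label{Lem:regular}
For $|a|\ge r$, the flat disk $v_{a}$ is a regular point of $\dbar\colon\XX\to\EE$.
\end{Lemma}

\begin{proof}
Let $(\xi_{1},\dots,\xi_{n})$ lie in the kernel of the linearization. For $j\ge2$, the function $\xi_{j}$ is holomorphic with imaginary boundary values, hence an imaginary constant. The quotient $\xi_{1}/\varphi'$ is a holomorphic vector field on $D$ which is tangent to $\pa D$ and vanishes at $\zeta_{1},\zeta_{2},\zeta_{3}$. It extends by reflection to a holomorphic vector field on $\C P^{1}$ with three zeros, so it vanishes. The kernel therefore has dimension at most $n-1$, which is the index, and the cokernel is zero.
\end{proof}

\subsection{Perturbation and framing}
We replace $\MM$ by a manifold using an inhomogeneous term, as in \cite{Gromov}, which we cut off so as to retain the outer flat disks.

\begin{Proposition}\label{Prop:N}
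There is a compact connected $(n-1)$-dimensional submanifold $N\subset\XX$, with boundary $\pa N=\{v_{a}:|a|=3r\}$, such that
\begin{enumerate}
\item $\pr(u(D))\subset U$ for all $u\in N$;
\item $N\cap\{|b|\ge 2r\}=\{v_{a}:2r\le|a|\le 3r\}$;
\item $N$ is stably parallelizable.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose a smooth function $\chi\colon\R^{n-1}\to[0,1]$ which is positive exactly on $\{|a|<2r\}$. For $g\in\EE$, consider the Fredholm map of index $n-1$
\[
\Phi\colon\XX\to\EE,\qquad \Phi(u)=\dbar u-\chi(b(u))\,g.
\]
Where $|b|\ge 2r$, both $\chi$ and $d\chi$ vanish, so the zeros of $\Phi$ there are the flat disks and are regular, by Lemmas \ref{Lem:location} and \ref{Lem:regular}. On the open set $\{|b|<2r\}$, the zeros of $\Phi$ are regular provided $g$ is a regular value of the Fredholm map $u\mapsto\dbar u/\chi(b(u))$. By (D) there are arbitrarily small such $g$.

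The condition $\pr(u(D))\subset U$ is open in $\XX$ and holds on the compact set $\MM$. By (D), $\MM$ therefore has a closed neighborhood $\VV$ on which this condition holds and $\dbar$ is proper. Set
\[
N'=\{u\in\VV \ : \ \Phi(u)=0,\ |b(u)|\le3r\}.
\]
This set is compact, being closed in the preimage under $\dbar|_{\VV}$ of the segment from $0$ to $g$. For all sufficiently small $g$ it misses the frontier of $\VV$. Otherwise there would be frontier points $u^{\nu}$ with $|b(u^{\nu})|\le3r$ and $\dbar u^{\nu}\to0$, and by properness they would accumulate at a point of $\MM$, which lies in the interior of $\VV$.

Fix a small regular value $g$. Then $N'$ is a compact $(n-1)$-manifold with the stated boundary, satisfying (1) and (2). The collar in (2) is connected since $n\ge3$; let $N$ be the component of $N'$ containing it.

To prove (3), we first observe that each component of $\XX$ is weakly contractible. By the usual smoothing argument we may replace $W^{1,4}$-maps by continuous maps. Since $\C^{n}$ is convex, restriction to $\pa D$ is then a homotopy equivalence onto a union of components of the space of loops $\ell\colon\pa D\to K$ with $\ell(\zeta_{l})\in H_{l}$. That space fibers over the contractible space $H_{1}\times H_{2}\times H_{3}$, and the fiber is a product of three spaces of paths in $K$ with fixed endpoints. As $K\simeq S^{1}$, these have contractible components.

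Consequently there is a homotopy $h\colon N\times[0,1]\to\XX$ from the inclusion to a constant map. By compactness, there is a finite-dimensional subspace $V\subset\EE$ with $\operatorname{im}(d\Phi)+V=\EE$ at every point of the image of $h$. The spaces $(d\Phi_{h(u,t)})^{-1}(V)$ form a finite rank vector bundle over $N\times[0,1]$. It is trivial over $N\times\{1\}$. Over $N\times\{0\}$ it is isomorphic to $TN\oplus V$, because there $d\Phi$ is onto with kernel $TN$. Hence $TN\oplus V$ is trivial.
\end{proof}

\section{Null-homotopies of nearby fibers}\label{Sec:proofs}
In this section we deduce the results of the introduction from Proposition \ref{Prop:N}. Only elementary topology remains.

\subsection{The evaluation map}
Write $\ev(u,\zeta)=u(\zeta)$ and $\hat N=N/\pa N$, and take $\zeta_{1}$ as the base point of $\pa D$ and of $D$. The map $\ev\colon N\times\pa D\to K$ sends $\pa N\times\pa D$ and $N\times\{\zeta_{1}\}$ into $K\setminus Q$. Hence $c\circ\ev$ descends to a based map
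\[
e\colon\Sigma\hat N=\hat N\wedge\pa D\longrightarrow S^{n}.
\]
Since $N$ is connected and orientable, $H_{n}(\Sigma\hat N;\Z)\cong\Z$, so $e$ has a degree.

\begin{Lemma}\label{Lem:ev}
The map $e$ has degree $\pm1$, and $f_{L}\circ e\colon\Sigma\hat N\to U$ is null-homotopic.
\end{Lemma}

\begin{proof}
Let $\tilde N=N\cup\{v_{a}:|a|\ge3r\}$. Then $\ev\colon\tilde N\times\pa D\to K$ is a continuous proper map between connected orientable $n$-manifolds without boundary. Since $N$ is compact, a point of $K$ outside a large compact set lies only on the added flat disks, so $\ev$ is a homeomorphism over the complement of such a set. It therefore has degree $\pm1$. The preimage of $K\cap Q$ lies in $(N\setminus\pa N)\times(\pa D\setminus\{\zeta_{1}\})$, and $c$ maps $K\cap Q$ homeomorphically onto $S^{n}\setminus\{\infty\}$. Computing the degree over a point of $K\cap Q$ thus gives $\deg e=\pm1$.

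By Proposition \ref{Prop:N}(1), the map $\kappa\circ\pr\circ\ev\colon N\times D\to U/I$ is defined. It sends $\pa N\times D$ and $N\times\{\zeta_{1}\}$ to the base point, because the flat disks and $H_{1}$ project into $I$. So it descends to $\hat N\wedge D$, the reduced cone on $\Sigma\hat N$. By \eqref{eq:collapse} its restriction to $\Sigma\hat N$ is $\kappa\circ f_{L}\circ e$, which is therefore null-homotopic. Finally, $\kappa$ is a homotopy equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:general}}
For large $m$, embed $(N,\pa N)$ neatly in the ball $(D^{n+m},\pa D^{n+m})$. The normal bundle has rank $m+1$ and is stably trivial by Proposition \ref{Prop:N}(3), hence trivial. If $n=3$, then $N$ is a connected orientable surface with one boundary circle. It embeds in $D^{3}$, as the equatorial disk with handles attached, with trivial normal bundle; in this case we take $m=0$.

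Collapsing the complement of a tubular neighborhood gives a map of degree $\pm1$
\[
s\colon S^{n+m}=D^{n+m}/\pa D^{n+m}\longrightarrow (N\times D^{m+1})/\pa(N\times D^{m+1})=\Sigma^{m+1}\hat N.
\]
By Lemma \ref{Lem:ev}, the map $\Sigma^{m}e\circ s\colon S^{n+m}\to S^{n+m}$ has degree $\pm1$, so it is a homotopy equivalence, while its composition with $\Sigma^{m}f_{L}$ is null-homotopic. Hence $\Sigma^{m}f_{L}$ is null-homotopic. \qed

\subsection{Proofs of Theorem \ref{Thm:main} and Corollary \ref{Cor:main}}
If $0\notin\pr(L)$, apply Theorem \ref{Thm:general} with $U=\R^{n}\setminus\{0\}\simeq S^{n-1}$ and the ray $\{tx:t\ge1\}$. For $n=3$ this gives Corollary \ref{Cor:main}(2). For $n>3$, the suspension map $\pi_{n}(S^{n-1})\to\pi_{n+m}(S^{n+m-1})$ is an isomorphism by Freudenthal's theorem \cite[Corollary 4.24]{Hatcher}, and Theorem \ref{Thm:main} follows.

For Corollary \ref{Cor:main}(1), radial projection from $x$ is a smooth map $S^{k}\to S^{n-1}$, which is not onto because $k<n-1$. Some ray from $x$ therefore misses $S^{k}$. Apply Theorem \ref{Thm:general} with $U=\R^{n}\setminus S^{k}$ and compose with the inclusion $U\subset S^{n}\setminus S^{k}$. \qed

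\end{document}
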